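\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title{Scaling limits of the one-dimensional trap model with exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix i.i.d.\ trap depths $\tau_x\ge 1$, $x\in\bb Z$, whose tail is
asymptotic to $ct^{-\alpha}$, $0<\alpha<1$, and let a positive density
of particles perform Bouchaud's trap dynamics with at most one particle
per site. This system is not of gradient type. We prove that in the time
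scale $N^{1+1/\alpha}(\log N)^{1/\alpha}$ its density follows the
nonlinear equation $\partial_t\rho=(d/dx)(d/dW)\Phi(\rho)$, where $\Phi$
is explicit and $W$ is an $\alpha$-stable subordinator produced by pairs
of adjacent traps. The deepest traps, which govern independent
particles, disappear in the limit. In equilibrium, we identify the
density fluctuations and prove that the position of a tagged particle,
divided by $t^{\alpha/(2+2\alpha)}(\log t)^{-1/(2+2\alpha)}$, converges
to a mixture of Gaussian laws. The critical case $\alpha=1$ is also
solved.
\end{abstract}

\keywords{Trap models, exclusion process, nongradient systems,
hydrodynamic equation, tagged particle}

\maketitle

\section{Introduction}

In Bouchaud's trap model \cite{bo}, a particle at site $x$ jumps to each
neighbor at rate $1/\tau_x$, where the depths $\tau_x$ are i.i.d.\ with a
tail of order $t^{-\alpha}$, $0<\alpha<1$. On $\bb Z$, the rescaled depths
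converge to an $\alpha$-stable random measure $W^*$. Fontes, Isopi and
Newman \cite{fin} proved that in the time scale $N^{1+1/\alpha}$ the
particle converges to a singular diffusion with speed measure $W^*$. Jara,
Landim and Teixeira \cite{jlt} showed that a cloud of independent
particles obeys the linear equation
\begin{equation}\label{lin}
\partial_t u \;=\; \frac{d}{dW^*}\,\frac d{dx}\, u\;,
\end{equation}
in which the environment has not been averaged out.

In these results all the mass sits in the deepest traps. A real trap is
filled by the first particle which falls into it, and one would like to
know what remains of this picture under the exclusion rule. Chiarini,
Floreani and Sau \cite{cfs} studied a version in which site $x$ can hold
$\tau_x$ particles. It is self-dual, and leads again to \eqref{lin}. With
one particle per site there is no such duality, and the system is
nongradient. For bounded site energies $\log\tau_x$, its diffusive limit
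was obtained by Faggionato and Martinelli \cite{fm} in dimension $d\ge3$,
and by Quastel \cite{q} in all dimensions. Quastel leaves unbounded
energies as an open problem. Equations containing a subordinator have been
derived for exclusion processes with random conductances \cite{fjl,fl},
whose equilibrium measures do not depend on the disorder and whose
currents are weighted gradients.

We determine the scaling limits of the trap model with exclusion on
$\bb Z$. The first result is the hydrodynamic equation
\begin{equation}\label{main}
\partial_t\rho \;=\; \frac d{dx}\,\frac d{dW}\,\Phi(\rho)\;.
\end{equation}
It differs from \eqref{lin} in every respect. The two derivatives are
exchanged, so that traps act as barriers. The time scale is longer by a
factor $(\log N)^{1/\alpha}$. The measure $W$ is again $\alpha$-stable, but
it is independent of $W^*$. Finally, the equation is nonlinear, and $\Phi$
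is explicit although the model is nongradient: $-1/\Phi(\rho)$ is the
fugacity which corresponds to the density $\rho$.

The mechanism is the following. Suppose that $\tau_x$ and $\tau_{x+1}$ are
both large, and that the fugacity is $\varphi_-$ on their left and
$\varphi_+$ on their right. Site $x+1$ is empty with probability close to
$1/(\varphi_+\tau_{x+1})$, and the particle at $x$ then moves in at rate
$1/\tau_x$. The net current is thus about
$(\varphi_+^{-1}-\varphi_-^{-1})/(\tau_x\tau_{x+1})$. The tail of the
product $\tau_x\tau_{x+1}$ exceeds that of each factor by a logarithm.
Hence the largest resistances are formed by two moderately deep neighbors,
and not by the deepest traps.

The second result concerns equilibrium. The density fluctuations converge
to an Ornstein--Uhlenbeck process driven by $(d/dx)(d/dW)$, and a tagged
particle converges to a process which is Gaussian given $W$. This is the
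counterpart, at positive density, of the theorem of \cite{fin}. It
replaces the classical $t^{1/4}$ law of single-file motion \cite{a,rv}.
For conductances, related results are in \cite{jl,fsv}.

The proofs use no spectral gap. They rest on an exact identity, Lemma
\ref{ohm}. We construct an observable $u_x$ whose mean is the inverse
fugacity in every equilibrium state and every environment, and whose
gradient is a weighted sum of currents. It yields an approximate gradient
condition, accurate enough for both limits. The identity uses long-jump
currents, as in \cite{q}, and the definition of $u_x$ is inspired by the
two-coin algorithm of \cite{glr}. The entropy and coupling estimates, and
the use of Oleinik's method for uniqueness, follow \cite{jlt,kl}.

Some cases are not covered. We do not treat regularly varying tails so
thin that $\tau_0^\alpha$ is integrable, for which single traps should
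dominate. The central limit theorems are proved only in equilibrium, and
for finite-dimensional distributions.

\section{Notation and Results}

Let $\tau=\{\tau_x : x\in\bb Z\}$ be i.i.d.\ under a probability $\mb P$,
with expectation $\mb E$. We assume that $\tau_0\ge1$ and that, for some
$0<\alpha\le1$,
\begin{equation}\tag{\bf H}
t\mapsto\mb P[\tau_0>t]\ \text{ is regularly varying of index $-\alpha$,
and }\ \mb E[\tau_0^\alpha]=\infty\;.
\end{equation}
This holds in the standard case $\mb P[\tau_0>t]\sim ct^{-\alpha}$. The
dynamics on $\{0,1\}^{\bb Z}$ has generator
\begin{equation*}
(\mc Lf)(\eta)\;=\;\sum_{x}\sum_{y:|y-x|=1}\frac{\eta_x(1-\eta_y)}{\tau_x}
\,[f(\eta^{x,y})-f(\eta)]\;,
\end{equation*}
where $\eta^{x,y}$ is $\eta$ with $\eta_x$ and $\eta_y$ exchanged. For each
fugacity $\varphi>0$, the product measure $\mu_\varphi$ with densities
$p_x=\varphi\tau_x/(1+\varphi\tau_x)$ is reversible. Let
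\begin{equation*}
\varrho(\varphi)=\mb E[p_0]\;,\qquad \chi(\varphi)=\mb E[p_0(1-p_0)]\;,
\qquad \Phi(\varrho(\varphi))=-\frac1\varphi\;,
\end{equation*}
and $\Phi(1)=0$. Differentiating,
\begin{equation}\label{D}
D(\varphi)\;:=\;\Phi'(\varrho(\varphi))\;=\;\frac1{\varphi\,\chi(\varphi)}
\;=\;\frac1{\mb E[p_0^2/\tau_0]}\;\cdot
\end{equation}
Thus $\Phi'\ge1$, and $\Phi$ is Lipschitz on $[c,1]$ for every $c>0$.

\subsection{The environment}

Let $r_x=\tau_x\tau_{x+1}$ and $m(t)=\mb E[r_0;r_0\le t]$. The tail of $r_0$
is regularly varying of index $-\alpha$ \cite{eg}. Choose $R_N$ so that
$N\mb P[r_0>R_N]\to1$ if $\alpha<1$, and $Nm(R_N)/R_N\to1$ if $\alpha=1$.
Set
\begin{equation*}
\theta_N\;=\;NR_N\;,\qquad W^N\;=\;\frac1{R_N}\sum_x r_x\,\delta_{x/N}\;.
\end{equation*}
In the standard case $\mb P[r_0>t]\sim c^2\alpha t^{-\alpha}\log t$, so that
\begin{equation*}
\theta_N\sim N\,(c^2N\log N)^{1/\alpha}\quad(\alpha<1)\;,\qquad
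\theta_N\sim \tfrac12\,(cN\log N)^2\quad(\alpha=1)\;.
\end{equation*}
If $\alpha<1$, let $W=\sum_iw_i\delta_{x_i}$, where $\{(x_i,w_i)\}$ is a
Poisson process on $\bb R\times(0,\infty)$ with intensity
$\alpha w^{-1-\alpha}dx\,dw$. If $\alpha=1$, let $W$ be the Lebesgue measure.
Denote by $\sigma_z$ the translation by $z$.

\begin{lemma}\label{env}
The measure $W^N$ converges in law to $W$ in the vague topology. Let $I$ be
a compact interval, and let $f_N$ be $[0,1]$-valued functions of
$\{\tau_x:x\ne0,1\}$ with $\mb E[f_N]\to0$. For some $M_N\to\infty$,
\begin{equation}\label{deep}
\frac1{R_N}\sum_{z\in NI}r_z\,\big\{\mb 1\{\tau_z\wedge\tau_{z+1}\le M_N\}
+f_N(\sigma_z\tau)\big\}\;\longrightarrow\;0
\end{equation}
in $\mb P$-probability.
\end{lemma}

\begin{proof}
By Karamata's theorem, $m_0(t)=\mb E[\tau_0;\tau_0\le t]$ is regularly
varying of index $1-\alpha$. Condition on $\tau_1$ and apply Fatou's lemma
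and ({\bf H}) to get
\begin{equation}\label{heavier}
\mb P[\tau_0>t]=o(\mb P[r_0>t])\;,\qquad m_0(t)=o(m(t))\;.
\end{equation}
Let $\alpha<1$. Since $\tau_0\wedge\tau_2$ has a moment of order $3\alpha/2$,
Breiman's lemma gives $\mb P[r_0>t,r_1>t]=O(\mb P[\tau_0>t])$. The
$1$-dependent sequence $r_x$ has therefore no clusters of large values, and
the points $(x/N,r_x/R_N)$ converge to the Poisson process. The terms
$r_x\le\epsilon R_N$ contribute asymptotically at most
$C\epsilon^{1-\alpha}$ to the mean of $W^N(I)$. If $\alpha=1$, then $m$ is
slowly varying and $t\mb P[r_0>t]=o(m(t))$. Truncation at $\epsilon R_N$ and
Chebyshev's inequality give $W^N(I)\to|I|$.

In both cases $\max_{z\in NI}r_z/R_N$ is tight, and $Nm(MR_N)/R_N$ is bounded
for each $M$. On the event $\max_{z\in NI}r_z\le MR_N$ we take expectations
in \eqref{deep}. The term $f_N(\sigma_z\tau)$ is independent of $r_z$. For
fixed $M'$, $\mb E[r_0;r_0\le t,\tau_0\wedge\tau_1\le M']\le2M'm_0(t)$, which
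is $o(m(t))$ by \eqref{heavier}. Let $M'$ increase slowly with $N$.
\end{proof}

For $\alpha<1$ this convergence goes back to Davis and Resnick \cite{dr}.
They also show that $W$ is independent of the limit $W^*$ of the rescaled
depths, a fact we do not use.

From now on we take, for each $N$, a copy of the environment, coupled with
$W$ in such a way that $W^N\to W$ almost surely. The dependence of this copy
on $N$ is omitted. Let $\eta_t$ be the process with generator
$\theta_N\mc L$, and let $\bb P$, $\bb E$ refer to its law in a fixed
environment. Denote by $\mc J_t(z)$ the net number of jumps from $z$ to $z+1$
up to time $t$. Let $X^N_t$ be the position of the particle which is
initially the leftmost one in $[0,\infty)$.

\subsection{Hydrodynamic limit}

Fix a continuous function $\varphi_0:\bb R\to(0,\infty)$, equal to a constant
$\bar\varphi$ outside a compact set, and let $\rho_0=\varrho(\varphi_0)$. Let
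$\mu^N$ be the product measure which has fugacity $\varphi_0(x/N)$ at site
$x$. We formulate \eqref{main} through the integrated current.

\begin{definition}\label{weak}
A weak solution of \eqref{main} is a continuous function
$J:\bb R_+\times\bb R\to\bb R$, with $J_0=0$, such that
\begin{enumerate}
\item[(i)] each $J_t$ is Lipschitz, and $\rho_t:=\rho_0-\partial_xJ_t$ takes
values in $[c,1]$ for some constant $c>0$;
\item[(ii)] for all $t\ge0$ and $g\in C_c^\infty(\bb R)$,
\begin{equation*}
\int g\,J_t\,dW\;=\;\int_0^tds\int g'(x)\,\Phi(\rho_s(x))\,dx\;.
\end{equation*}
\end{enumerate}
\end{definition}

\begin{theorem}\label{t1}
For almost every $W$ there is a unique weak solution of \eqref{main}. Start
the process from $\mu^N$. For all $t\ge0$, $x\in\bb R$, $F\in C_c(\bb R)$ and
$\delta>0$,
\begin{equation*}
\bb P\Big[\,\Big|\frac1N\sum_zF(z/N)\,\eta_t(z)-\int F\rho_t\Big|
+\Big|\frac{\mc J_t(\lfloor xN\rfloor)}N-J_t(x)\Big|
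+\Big|\frac{X^N_t}N-x_t\Big|>\delta\,\Big]
\end{equation*}
vanishes in $\mb P$-probability, where $x_t$ is defined by
$\int_0^{x_t}\rho_t=J_t(0)$.
\end{theorem}

For $\alpha=1$ the limit is the deterministic equation
$\partial_t\rho=\partial_x^2\Phi(\rho)$. In the standard case with
$\alpha<1$, $\Phi(\rho)$ is of order $-\rho^{-1/\alpha}$ as $\rho\to0$, so
that \eqref{main} is an equation of very fast diffusion.

\subsection{Fluctuations and the tagged particle}

Let $\mc D_W$ be the space of functions $G(x)=\int_{(-\infty,x]}g\,dW$, where
$g\in C_c^\infty(\bb R)$ and $\int g\,dW=0$. Set $\mf L_WG=g'$. By Lemma
\ref{sa} below, $\mf L_W=(d/dx)(d/dW)$ is nonpositive and essentially
self-adjoint in $L^2(\bb R,dx)$. Denote by $P_t$ its semigroup, and by
$\<\cdot,\cdot\>$ the scalar product. This operator generates the scaling
limit of a random walk among heavy-tailed barriers \cite{kk,fjl}.

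Fix $\varphi>0$, start the process from $\mu_\varphi$, and write $\varrho$,
$\chi$, $D$ for their values at $\varphi$. For $F$ Riemann integrable with
compact support, let
\begin{equation*}
\mc Y^N_t(F)\;=\;\frac1{\sqrt N}\sum_xF(x/N)\,[\eta_t(x)-p_x]\;.
\end{equation*}
In the next two theorems, convergence means that the finite-dimensional
distributions given the environment converge weakly, in $\mb P$-probability.

\begin{theorem}\label{t2}
The field $\mc Y^N$ converges to the centered Gaussian field $\mc Y$ with
covariance $E[\mc Y_s(F)\mc Y_t(G)]=\chi\,\<F,P_{D|t-s|}G\>$.
\end{theorem}

\begin{theorem}\label{t3}
The process $\varrho X^N_t/\sqrt N$ converges to the centered Gaussian process
with stationary increments and variance
\begin{equation*}
v_W(t)\;=\;2\chi\,\lim_{n\to\infty}\<\mb 1_{[-n,0]},P_{Dt}\mb 1_{[0,n]}\>\;.
\end{equation*}
Almost surely, $0<v_W(t)<\infty$ for all $t>0$.
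\end{theorem}

Let $X_t$ be the tagged particle for the generator $\mc L$, without
acceleration, in the standard case. Invert $t=\theta_N$ and average over the
environment. We obtain that, as $t\to\infty$,
\begin{equation*}
\frac{(\log t)^{1/(2+2\alpha)}}{t^{\alpha/(2+2\alpha)}}\;X_t\quad(\alpha<1)\;,
\qquad\quad\frac{(\log t)^{1/2}}{t^{1/4}}\;X_t\quad(\alpha=1)
\end{equation*}
converges in law to a positive multiple of $\sqrt{v_W(1)}\,\mc N$, where
$\mc N$ is a standard Gaussian independent of $W$. For $\alpha=1$,
$v_W(t)=2\chi\sqrt{Dt/\pi}$.

\section{Proof of the hydrodynamic limit}

It is enough to prove the theorems along a further subsequence of any given
subsequence. We may therefore suppose that the countably many limits in
$\mb P$-probability used below hold almost surely, and regard the environment
as fixed. Constants $c$, $C$ depend neither on $N$ nor on the realization of
$\tau$.

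\subsection{Coupling and entropy estimates}

Let $\varphi_*=\min\varphi_0$, $\mu_*=\mu_{\varphi_*}$ and
$\varrho_*=\varrho(\varphi_*)$. The basic coupling preserves the order of
configurations, and $\mu^N$ dominates $\mu_*$. Hence
\begin{equation}\label{att}
\bb E[f(\eta_t)]\;\le\;\mu_*(f)\qquad\text{for all nonincreasing $f\ge0$.}
\end{equation}
Identities between functions of $\eta$ are understood almost surely for every
law which dominates $\mu_*$. Let
\begin{equation*}
A_x=\eta_x/\tau_x\;,\quad B_x=1-\eta_x\;,\quad h_x=\tau_xB_x\;,\quad
H_z=h_z+h_{z+1}\;.
\end{equation*}
Note that $\mu_\varphi(h_x)\le1/\varphi$ and
$\mu_\varphi(h_x^2)\le\tau_x/\varphi$. The current over the bond $(z,z+1)$ is
$j_z=A_zB_{z+1}-B_zA_{z+1}$, and this bond is crossed at rate $|j_z|$. Let
\begin{equation*}
k_z\;=\;r_zj_z\;=\;\eta_zh_{z+1}-\eta_{z+1}h_z\;,\qquad\text{so that}\quad
|k_z|\le H_z\;.
\end{equation*}

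We call $V=\sum_z\Xi_zk_z$ a \emph{flow} if each $\Xi_z$ is invariant under
the exchange of $\eta_z$ and $\eta_{z+1}$, and $|\Xi_z|\le\bar\Xi_z$ for
nonincreasing functions $\bar\Xi_z$ with $\sum_z\mu_*(\bar\Xi_zH_z)<\infty$.
The \emph{cost} of this representation is
\begin{equation*}
\mc C\;=\;\sum_zr_z\,\mu_*(\bar\Xi_z^2H_z)\;.
\end{equation*}
The square root of the cost is subadditive.

\begin{lemma}\label{cost}
Let $V$ be a flow of cost $\mc C$. Then
\begin{equation*}
\bb E\Big|\int_0^tV(\eta_s)\,ds\Big|\;\le\;C\sqrt{t\,\mc C/R_N}\;.
\end{equation*}
If $\varphi_0$ is constant, then
$\bb E[(\int_0^tV(\eta_s)ds)^2]\le Ct\,\mc C/\theta_N$.
\end{lemma}

\begin{proof}
By truncation and \eqref{att}, we may assume that the $\Xi_z$ are bounded and
that finitely many are nonzero. Let $\mu=\mu_{\bar\varphi}$ and
$\nabla_zf=f(\eta^{z,z+1})-f(\eta)$. The Dirichlet form of $\mc L$ is
$\mf D(f)=\frac12\sum_z\mu(|j_z|(\nabla_zf)^2)$. By reversibility,
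\begin{equation}\label{ibp}
\mu(\Xi_zk_zf)\;=\;-\frac{r_z}2\,\mu(\Xi_zj_z\nabla_zf)\;.
\end{equation}
Since $r_z^2|j_z|\le r_zH_z$, the Schwarz inequality gives
$\mu(Vf)^2\le\mc C\,\mf D(f)$ when $\mu=\mu_*$. The second assertion follows
from the usual $H_{-1}$ bound for additive functionals of a stationary
reversible process \cite[Appendix 1.6]{kl}.

Let $\Gamma=\sum_zr_z\Xi_z^2H_z$ and $\lambda>0$. Applied to $f^2$,
\eqref{ibp} gives
\begin{equation*}
|\mu(Vf^2)|\;\le\;\frac{R_N}\lambda\,\mf D(f)
+\frac\lambda{2R_N}\,\mu(\Gamma f^2)\;.
\end{equation*}
By the Feynman--Kac formula, the exponential of
$\lambda N\int_0^t(\pm V-\lambda\Gamma/2R_N)\,ds$ has mean at most $1$ for the
process started from $\mu$. The relative entropy of $\mu^N$ with respect to
$\mu$ is at most $CN$. Hence, by the entropy inequality and \eqref{att},
\begin{equation*}
\bb E\Big|\int_0^tV\,ds\Big|\;\le\;\frac C\lambda
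+\frac{\lambda t\,\mc C}{2R_N}\;\cdot
\end{equation*}
It remains to optimize over $\lambda$.
\end{proof}

\subsection{Hydrodynamic limit}

The central object of the proof is the nonincreasing function
\begin{equation*}
u_x\;=\;\sum_{y\ge x}B_y\prod_{x\le v<y}(1-A_v)\;.
\end{equation*}
Given $\eta$, label each site $v$ independently with $1$, with $0$, or with
nothing, with respective probabilities $A_v$, $B_v$ and
$\gamma_v:=1-A_v-B_v$. Then $u_x$ is the conditional mean of the number of
$0$'s which precede the first $1$ in $[x,\infty)$. Since
$\mu_\varphi(A_v)=\varphi\,\mu_\varphi(B_v)$, under $\mu_\varphi$ the
successive labels are i.i.d.\ with odds $\varphi$, whatever the depths are.
The number of $0$'s is thus geometric, and
\begin{equation}\label{umom}
\mu_\varphi(u_x)=1/\varphi\;,\qquad\mu_*(u_x^p)\le C_p\quad\text{for all $p$.}
\end{equation}

Let $\Phi_*(\rho)=\Phi(\rho\vee\varrho_*)$. Denote by $\eta^\ell_x$ and
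$u^\ell_x$ the averages of $\eta_y$ and $u_y$ over $x<y\le x+\ell$. The next
two results are proved in Section \ref{s4}.

\begin{proposition}\label{grad}
For $g\in C_c^\infty(\bb R)$, the function
$\sum_zg(z/N)\{k_z-(u_{z+1}-u_z)\}$ is a flow of cost $o(R_N)$.
\end{proposition}

\begin{proposition}\label{repl}
For $f\in C_c(\bb R)$ and $t>0$,
\begin{equation*}
\lim_{\epsilon\to0}\limsup_{N\to\infty}\bb E\Big|\int_0^t\frac1N\sum_xf(x/N)
\big\{u_x+\Phi_*(\eta_x^{\epsilon N})\big\}\,ds\Big|\;=\;0\;.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $J^N_t(x)=N^{-1}\mc J_t(\lfloor xN\rfloor)$. Since
$\eta_t(z)-\eta_0(z)=\mc J_t(z-1)-\mc J_t(z)$, we have
$|J^N_t(x)-J^N_t(y)|\le|x-y|+1/N$. For $g\in C_c^\infty(\bb R)$,
\begin{equation*}
\int g\,J^N_t\,dW^N\;-\;\int_0^t\sum_zg(z/N)\,k_z\,ds
\end{equation*}
is a martingale. By \eqref{att}, its variance is at most
$CtN^{-1}\int g^2dW^N$. By Proposition \ref{grad}, Lemma \ref{cost} and a
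summation by parts,
\begin{equation}\label{approx}
\int g\,J^N_t\,dW^N\;+\;\int_0^t\frac1N\sum_xg'(x/N)\,u_x\,ds
\;\longrightarrow\;0
\end{equation}
in $L^1(\bb P)$, locally uniformly in $t$.

As $W$ has full support, we may take $g\ge0$ supported in
$(x-\epsilon,x+\epsilon)$ with $\int g\,dW=1$. Then \eqref{approx} and
\eqref{umom} give
\begin{equation*}
\bb E|J^N_t(x)-J^N_s(x)|\;\le\;4\epsilon+C_g|t-s|+o(1)\;.
\end{equation*}
Fix a countable dense set of times which contains the time of the statement.
Along a subsequence, the functions $J^N_t$ converge jointly in law at these
times, locally uniformly in $x$, to $1$-Lipschitz functions $J_t$. Moreover,
time integrals of bounded continuous functionals of $J^N_s$ are approximated
by Riemann sums, uniformly for large $N$.

By the law of large numbers, the initial empirical density converges to
$\rho_0$. The empirical density at time $t$ thus converges to
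$\rho_t=\rho_0-\partial_xJ_t$, and $\varrho_*\le\rho_t\le1$ by \eqref{att}. By
\eqref{approx} and Proposition \ref{repl},
$|\int g(J_t-J_s)dW|\le C\|g'\|_{1}|t-s|$. Hence $J$ extends to a continuous
function of $(t,x)$. Let $N\to\infty$ and then $\epsilon\to0$ in
\eqref{approx} and Proposition \ref{repl}. By Lebesgue's differentiation
theorem, we obtain condition (ii) of Definition \ref{weak}.

Every limit point is therefore concentrated on weak solutions. By Theorem
\ref{uniq} there is only one, which proves the convergence of the current and
of the density. Finally, particles keep their order, so that
\begin{equation}\label{tag}
\mc J_t(-1)\;=\;\sum_{0\le y<X^N_t}\eta_t(y)\;-\;\sum_{X^N_t\le y<0}\eta_t(y)\;.
\end{equation}
Since $\rho_t\ge\varrho_*$, this gives the convergence of $X^N_t/N$.
\end{proof}

\section{Replacement estimates}\label{s4}

\subsection{An exact form of Ohm's law}

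For $x\le z\le y$, let
\begin{align*}
a_{x,z}&=\frac1{\tau_x}\prod_{x<v\le z}\Big(1-\frac1{\tau_v}\Big)
\prod_{x\le v<z}\eta_v\;, &
b_{z,y}&=\frac1{\tau_y}\prod_{z\le v<y}\Big(1-\frac1{\tau_v}\Big)
\prod_{z<v\le y}\eta_v\;,\\
K_{x,z}&=\sum_{n=x}^za_{n,z}\prod_{x\le v<n}(1-A_v)\;, &
S_z&=\sum_{y\ge z}b_{z,y}\,(1+u_{y+1})\;,\\
L_{x,z}&=a_{x,z}+B_xK_{x+1,z}\;, & Q_z&=\eta_zS_z-1\;,
\end{align*}
with $K_{z+1,z}=0$. The functions $K_{x,z}$ and $L_{x,z}$ depend only on
$\eta_x,\dots,\eta_{z-1}$, and $S_{z+1}$ depends only on $\eta_v$, $v\ge z+2$.
Separating the first term of $S_z$, we get
\begin{equation}\label{S}
S_z-1\;=\;\frac{u_{z+1}}{\tau_z}+\Big(1-\frac1{\tau_z}\Big)Q_{z+1}\;.
\end{equation}

A bar over $a$, $b$, $K$, $L$ or $S$ means that the products $\prod\eta_v$ in
$a$ and $b$ are omitted. This produces nonincreasing upper bounds. A
superscript $-$ denotes the mirror image of an object, obtained by exchanging
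left and right. Thus $u^-_x=\sum_{y\le x}B_y\prod_{y<v\le x}(1-A_v)$, and
\begin{equation}\label{sumL}
\sum_{x\le z}L_{x,z}\;=\;\sum_{x\le z}a_{x,z}\,(1+u^-_{x-1})\;=\;S^-_z\;.
\end{equation}
The same identity holds with bars.

Denote by $\|\cdot\|_p$ the norm of $L^p(\mu_*)$. Since
$\sum_y\bar b_{z,y}\le1$, \eqref{umom} gives
\begin{equation}\label{Smom}
\|\bar S_z\|_p+\|\bar S^-_z\|_p\;\le\;C_p\;.
\end{equation}
Each summand of $\bar K_{x,z}$ or $\bar L_{x,z}$ is bounded by a product of at
least $z-x-1$ factors $1-A_v$ or $1-1/\tau_v$. Under the joint law of $\tau$
and $\eta$, these factors are independent, lie in $[0,1]$, and have mean
smaller than $1$. Hence
\begin{equation}\label{decay}
\mb E\big[\,\|\bar K_{x,z}\|_p^p+\|\bar L_{x,z}\|_p^p\,\big]
\;\le\;C_p\,e^{-c(z-x)}\;.
\end{equation}
As $\log\tau_0$ is integrable, $r_z$ grows subexponentially. Therefore
\begin{equation*}
\kappa_x\;:=\;1+\sum_{z\ge x}(z-x+2)^2\,r_z\,\|\bar K_{x,z}\|_2^2
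\end{equation*}
is an almost surely finite function of $\tau_x,\tau_{x+1},\dots$ Let $I$ be a
compact interval. Use \eqref{sumL} and \eqref{Smom} for $z\in NI$, and
\eqref{decay} for $z$ to the right of $NI$, to obtain
\begin{equation}\label{tail}
\sum_zr_z\,\Big\|\sum_{x\in NI,\,x\le z}\bar L_{x,z}\Big\|_2
\;\le\;C\,R_N\,W^N(I)+o(R_N)\;.
\end{equation}

\begin{lemma}\label{ohm}
For every $x$,
\begin{equation*}
u_{x+1}-u_x\;=\;\sum_{z\ge x}L_{x,z}\,S_{z+1}\,k_z\;,\qquad
Q_x\;=\;\sum_{z\ge x}K_{x,z}\,S_{z+1}\,k_z\;.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $x<y$, and let $e_z=h_z\prod_{v\in[x,y]\setminus\{z\}}\eta_v$. For
$x\le z<y$ we have
$e_{z+1}-e_z=k_z\prod_{v\in[x,y]\setminus\{z,z+1\}}\eta_v$. Sum over $z$ and
multiply by $(\tau_x\tau_y)^{-1}\prod_{x<v<y}(1-1/\tau_v)$. Since
$\gamma_v=\eta_v(1-1/\tau_v)$, we obtain
\begin{equation*}
(A_xB_y-B_xA_y)\prod_{x<v<y}\gamma_v\;=\;
\sum_{z=x}^{y-1}a_{x,z}\,b_{z+1,y}\,k_z\;.
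\end{equation*}
Multiply by $1+u_{y+1}$ and sum over $y>x$. The right hand side becomes
\begin{equation*}
T_x\;:=\;\sum_{z\ge x}a_{x,z}\,S_{z+1}\,k_z\;.
\end{equation*}
To compute the left hand side, note that
$u_v=B_v(1+u_{v+1})+\gamma_vu_{v+1}$. Iterating this relation, and using the
definition of $S_{x+1}$, we get
\begin{align*}
\sum_{y>x}B_y(1+u_{y+1})\prod_{x<v<y}\gamma_v&\;=\;u_{x+1}\;,\\
\sum_{y>x}A_y(1+u_{y+1})\prod_{x<v<y}\gamma_v&\;=\;1+Q_{x+1}\;.
\end{align*}
Let $d_x=u_{x+1}-u_x=A_xu_{x+1}-B_x$. We have shown that
$T_x=d_x-B_xQ_{x+1}$. Multiplying \eqref{S} by $\eta_x$ gives
$Q_x=d_x+\gamma_xQ_{x+1}$. Hence
\begin{equation*}
Q_x\;=\;T_x+(1-A_x)\,Q_{x+1}\;,\qquad d_x\;=\;T_x+B_xQ_{x+1}\;.
\end{equation*}
Iterating the first identity yields the formula for $Q_x$. The second one then
yields the formula for $d_x$. The remainders in both iterations are bounded by
$(1+u_n+\bar S_n)\prod_{x<v<n}(1-A_v)$. This function is nonincreasing and
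tends to $0$ in $L^1(\mu_*)$. The series converge absolutely by \eqref{Smom}
and \eqref{decay}.
\end{proof}

\subsection{The approximate gradient condition}

\begin{proof}[Proof of Proposition \ref{grad}]
Let $I$ be a compact interval containing the support of $g$, and write
$g_z=g(z/N)$. By Lemma \ref{ohm} and \eqref{sumL}, the function in the
statement equals
\begin{equation}\label{split}
\sum_zg_z\,(1-S^-_zS_{z+1})\,k_z\;+\;\sum_z\Delta_z\,S_{z+1}\,k_z\;,\qquad
\Delta_z=\sum_{x\le z}(g_z-g_x)L_{x,z}\;.
\end{equation}
When computing costs, we use that functions of disjoint sets of sites are
independent under $\mu_*$.

Let $\bar\Delta_z=\sum_{x\le z}|g_z-g_x|\bar L_{x,z}$, and let $n_z$ be the
distance from $z$ to $NI$. By \eqref{decay},
$\mb E\|\bar\Delta_z\|_4^4\le CN^{-4}e^{-4cn_z}$ for some $c>0$. By Markov's
inequality, with probability $1-O(1/N)$ we have
$\|\bar\Delta_z\|_2^2\le N^{-1}e^{-cn_z}$ for all $z$. The second sum in
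\eqref{split} then has cost at most $CN^{-1}\sum_zr_ze^{-cn_z}=o(R_N)$.

We turn to the first sum. Let
\begin{equation*}
\delta_z\;=\;\Big(\frac1{\tau_z}+\frac1{\tau_{z+1}}\Big)
\,(\kappa_{z+2}+\kappa^-_{z-1})\;.
\end{equation*}
By \eqref{Smom}, the terms with $\delta_z>1$ form a flow of cost at most
$C\sum_{z\in NI}r_z\mb 1\{\delta_z>1\}$. Let $\mc B$ be the set of the other
$z\in NI$. For these terms we change the representation, in order to move
the flow away from the bond $(z,z+1)$. Write
\begin{equation*}
S^-_zS_{z+1}-1\;=\;(S_{z+1}-1)+S_{z+1}(S^-_z-1)\;,
\end{equation*}
and expand both differences by \eqref{S} and its mirror image.

The terms which contain $u_{z+2}/\tau_{z+1}$ or $S_{z+1}u^-_{z-1}/\tau_z$ have
total cost at most $C\sum_{z\in\mc B}r_z(\tau_z^{-2}+\tau_{z+1}^{-2})$. By
Lemma \ref{ohm}, the terms which contain $Q_{z+2}$ add up to
\begin{equation*}
\sum_y\Big\{S_{y+1}\sum_{z\in\mc B,\,z\le y-2}
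g_z\Big(1-\frac1{\tau_{z+1}}\Big)\,k_z\,K_{z+2,y}\Big\}\,k_y\;.
\end{equation*}
The expression in braces does not depend on $\eta_y$, $\eta_{y+1}$. It is
bounded by the nonincreasing function
$C\bar S_{y+1}\sum_zH_z\bar K_{z+2,y}$. Recall that
$\|H_z\|_2^2\le C(\tau_z+\tau_{z+1})$. By Minkowski's inequality, and by the
Schwarz inequality with weights $(y-z)^{2}$, the cost is at most
\begin{equation*}
C\sum_yr_y\Big(\sum_{z\in\mc B,\,z\le y-2}\|H_z\|_2\,
\|\bar K_{z+2,y}\|_2\Big)^2
\;\le\;C\sum_{z\in\mc B}(\tau_z+\tau_{z+1})\,\kappa_{z+2}\;.
\end{equation*}
The terms which contain $Q^-_{z-1}$ are treated symmetrically, with
$\kappa^-_{z-1}$ in place of $\kappa_{z+2}$. Their extra factor $S_{z+1}$
depends on other sites and is controlled by \eqref{Smom}.

Since $\tau_z+\tau_{z+1}=r_z(\tau_z^{-1}+\tau_{z+1}^{-1})$, the first sum in
\eqref{split} has cost at most $C\sum_{z\in NI}r_z(1\wedge\delta_z)$. Now
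\begin{equation*}
1\wedge\delta_z\;\le\;\mb 1\{\tau_z\wedge\tau_{z+1}\le M_N\}
\;+\;1\wedge\frac{2(\kappa_{z+2}+\kappa^-_{z-1})}{M_N}\;,
\end{equation*}
and the last term does not depend on $\tau_z$, $\tau_{z+1}$. Lemma \ref{env}
concludes the proof.
\end{proof}

\subsection{One and two blocks estimates}

\begin{proof}[Proof of Proposition \ref{repl}]
Fix a compact interval $I$. For a function $F(\tau,\eta)$, let
\begin{equation*}
\mf m_N(F)\;=\;\frac1{t\,|NI\cap\bb Z|}\sum_{x\in NI}\int_0^t
\bb E\big[F(\sigma_x\tau,\sigma_x\eta_s)\big]\,ds\;.
\end{equation*}
We first claim that
\begin{equation}\label{one}
\lim_{\ell\to\infty}\limsup_{N\to\infty}\mf m_N\Big(
|u^\ell_0+\Phi_*(\eta^\ell_0)|+(\varrho_*-\eta^\ell_0)^+\Big)\;=\;0\;.
\end{equation}
Any weak limit point $\mf m$ of $\mf m_N$ is translation invariant, and its
first marginal is $\mb P$. Let $F$ be bounded, continuous and local, and
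independent of $\eta_0$, $\eta_1$. The spatial average of $Fj_0$ is a flow of
cost $O(1/N)$, so that $\mf m(Fj_0)=0$ by Lemma \ref{cost}. This is detailed
balance for every nearest-neighbor exchange, and hence for every exchange.
In other words,
\begin{equation*}
\mf m(F\,A_xB_y)\;=\;\mf m(F\,B_xA_y)
\end{equation*}
whenever $F$ does not depend on $\eta_x$, $\eta_y$. Averaging over $y$, we may
replace $A_y$, $B_y$ by their ergodic averages $A$, $B$, which satisfy
$A+B\ge\mb E[1/\tau_0]>0$. Therefore, given $\tau$ and the invariant variable
$\varphi=A/B$, the configuration has law $\mu_\varphi$, where $\mu_\infty$ is
concentrated on the full configuration. By ergodicity $\tau$ is independent
of $\varphi$, and $\varphi\ge\varphi_*$ by \eqref{att}.

By the ergodic theorem and \eqref{umom}, $u^\ell_0\to1/\varphi$ and
$\eta^\ell_0\to\varrho(\varphi)$ in $L^1(\mf m)$. The series which defines
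$u_0$ may be truncated uniformly in $N$. Indeed, its remainder is
nonincreasing, so that \eqref{att} applies, and its mean under
$\mb E\,\mu_*$ decays exponentially. This proves \eqref{one}.

Next, fix $x\in NI$ and $0<y\le\epsilon N$, and let
$\psi=\eta^\ell_x-\eta^\ell_{x+y}$. We have
\begin{equation*}
\psi\,(u^\ell_{x+y}-u^\ell_x)\;=\;\psi\sum_{x<v\le x+y+\ell}
\omega_v\,(u_{v+1}-u_v)
\end{equation*}
for deterministic weights $\omega_v\in[0,1]$. Expand the right hand side by
Lemma \ref{ohm}. The factor $\psi$ is invariant under all nearest-neighbor
exchanges except at the four bonds where a block ends. At these bonds, replace
$\psi$ by its symmetrization. By \eqref{att} and \eqref{Smom}, the error has
mean at most $C/\ell$. What remains is a flow of cost
\begin{equation*}
\mc C_x\;\le\;C\sum_zr_z\,
\Big\|\sum_{x<v\le x+y+\ell,\ v\le z}\bar L_{v,z}\Big\|_2^2\;.
\end{equation*}
Bound one factor of the square by $\bar S^-_z$, and sum over $x$. Each $v$
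occurs at most $y+\ell$ times. By \eqref{tail}, the average of $\mc C_x/R_N$ is
at most $C\epsilon\,W^N(I')+o(1)$, where $I'$ is a larger interval. Hence, by
Lemma \ref{cost},
\begin{equation*}
\limsup_{N\to\infty}\sup_{0<y\le\epsilon N}
\mf m_N\big((\eta^\ell_0-\eta^\ell_y)(u^\ell_y-u^\ell_0)\big)
\end{equation*}
vanishes as $\ell\to\infty$ and $\epsilon\to0$. By \eqref{one}, $u^\ell$ may be
replaced here by $-\Phi_*(\eta^\ell)$. Since $\Phi'\ge1$, and by the second
term in \eqref{one}, $\mf m_N(|\eta^\ell_0-\eta^\ell_y|)$ vanishes in the same
limit. Averaging over $y$, so does
$\mf m_N(|\eta^\ell_0-\eta^{\epsilon N}_0|)$.

To conclude, replace $u_x$ by $u^\ell_x$ in the statement, by a summation by
parts. Then apply \eqref{one} and the Lipschitz continuity of $\Phi_*$.
\end{proof}

\section{Uniqueness of weak solutions}

\begin{theorem}\label{uniq}
For almost every $W$, equation \eqref{main} has at most one weak solution.
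\end{theorem}

\begin{proof}
Let $J$, $\tilde J$ be two solutions, with densities $\rho$, $\tilde\rho$. Fix
$T>0$, and let
\begin{equation*}
\delta=J-\tilde J\;,\qquad w=\Phi(\rho)-\Phi(\tilde\rho)\;,\qquad
\zeta_t=\int_0^tw_s\,ds\;.
\end{equation*}
The function $w$ is bounded, $\partial_x\delta=\tilde\rho-\rho$, and
$w^2\le Cw(\rho-\tilde\rho)$. By approximation, the identity
$\int g\,\delta_t\,dW=\int g'\zeta_t\,dx$ holds for Lipschitz $g$ with compact
support.

Fix $\psi\in C_c^\infty(\bb R)$. Take $g=\psi(\delta_{t+h}+\delta_t)$, and
subtract the identities at times $t+h$ and $t$. Divide by $h$, integrate over
$t\in[0,T]$, and let $h\to0$. We get
\begin{equation*}
\int\psi\,\delta_T^2\,dW\;=\;2\int_0^T\!\!\int w\,
\big\{\psi'\delta-\psi\,(\rho-\tilde\rho)\big\}\,dx\,dt\;.
\end{equation*}
Thus the function $e(x)=-\int_0^Tw_t(x)\delta_t(x)\,dt$ satisfies, in the sense
of distributions,
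\begin{equation}\label{e}
e'\;=\;\frac12\,\delta_T^2\,W+\int_0^Tw\,(\rho-\tilde\rho)\,dt
\;\ge\;\frac{c\,e^2}{T\,M^2}\;,\qquad M(x):=1+\sup_{t\le T}|\delta_t(x)|\;.
\end{equation}

Since $\zeta_t'=-\delta_tW$ and $\zeta$ is bounded on $[0,T]\times\bb R$, the
integral of $\delta_t$ with respect to $W$ over any interval is bounded. As
$\delta_t$ is $1$-Lipschitz, $M(x)\le2+C_T/W((x,x+1])$. By the ergodic theorem,
almost surely $\int M^{-2}dx$ diverges at both ends of the line.

By \eqref{e}, $e$ is nondecreasing. If $e(x_0)>0$, then
$(-1/e)'\ge c/(TM^2)$ on $(x_0,\infty)$, which forces
$\int_{x_0}^\infty M^{-2}dx<\infty$. The case $e(x_0)<0$ is excluded in the
same way. Hence $e=0$, and $\delta_T=0$ $W$-almost everywhere by \eqref{e}.
Since $W$ has full support, $\delta_T=0$.
\end{proof}

\section{Equilibrium fluctuations}

In this section $\varphi_0\equiv\varphi$, so that $\mu_*=\mu_\varphi$. We
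denote this measure by $\mu$.

\subsection{The limit operator}

\begin{lemma}\label{sa}
Almost surely, $\mf L_W$ is densely defined, nonpositive and essentially
self-adjoint on $\mc D_W$.
\end{lemma}

\begin{proof}
If $G,\tilde G\in\mc D_W$ correspond to $g$, $\tilde g$, then
$\<\tilde G,\mf L_WG\>=-\int g\tilde g\,dW$. The operator is thus symmetric and
nonpositive. Let $F\in L^2(\bb R)$, and let $f$ be a primitive of $F$, so that
$\<F,G\>=-\int fg\,dW$. If $F$ is orthogonal to $\mc D_W$, then $f$ is constant
on the support of $W$, and $F=0$.

Suppose that $F$ is orthogonal to $(1-\mf L_W)\mc D_W$. For a suitable choice
of the primitive, $dF=f\,dW$. Therefore $d(Ff)=f^2dW+F^2dx\ge0$. If $Ff>0$ at
some point, then $Ff$ stays positive to the right of it, and $|F|$ is
nondecreasing there. This is impossible for $F\in L^2$. Symmetrically, $Ff$
cannot be negative. Thus $Ff=0$ and $F=0$. The range of $1-\mf L_W$ is dense,
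which proves the lemma.
\end{proof}

\subsection{The Boltzmann--Gibbs principle}

Both lemmas of this subsection use the identity
\begin{equation}\label{long}
A_xu^\ell_x-B_x\;=\;(u_{x+1}-u_x)+A_x\sum_{x<v<x+\ell}\omega_{v-x}\,
(u_{v+1}-u_v)\;,
\end{equation}
where $\omega_i=1-i/\ell$. By Lemma \ref{ohm} its right hand side is a flow,
because $A_x$ multiplies only bonds which do not contain $x$.

We also need a static bound. The $n$-th term of the series $u_y$ lies in
$[0,1]$, depends on $n+1$ consecutive sites, and has mean at most $Ce^{-cn}$
under $\mb E\,\mu$. Estimate the variance for each $n$ separately and use
Minkowski's inequality. For coefficients $c_y$ which depend only on $\tau$, we
get
\begin{equation}\label{static}
\mb E\Big[\mathrm{Var}_\mu\Big(\sum_yc_yu_y\Big)\Big]
\;\le\;C\sum_y\mb E[c_y^4]^{1/2}\;.
\end{equation}
In particular, $\mb E[\mathrm{Var}_\mu(u^\ell_x)]\le C/\ell$.

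\begin{lemma}\label{bg}
For $f\in C_c(\bb R)$ and $t>0$, the $L^2(\bb P)$ norm of
\begin{equation*}
\int_0^t\frac1{\sqrt N}\sum_xf(x/N)\Big\{u_x-\frac1\varphi
+D\,(\eta_x-p_x)\Big\}\,ds
\end{equation*}
vanishes in $\mb P$-probability.
\end{lemma}

\begin{proof}
Let $\hat u_x=u^\ell_x-1/\varphi$. Since $p_x/\tau_x=\varphi(1-p_x)$,
\begin{equation*}
p_x(A_xu^\ell_x-B_x)\;=\;(\eta_x-p_x)+\varphi\,p_x(1-p_x)\,\hat u_x
+\frac{p_x}{\tau_x}\,(\eta_x-p_x)\,\hat u_x\;.
\end{equation*}
Multiply by $N^{-1/2}f(x/N)$ and sum over $x$. By \eqref{long} and
\eqref{tail}, the left hand side becomes a flow of cost $O(\ell^2R_N/N)$. By
Lemma \ref{cost}, its time integral vanishes for fixed $\ell$.

The last terms on the right are orthogonal in $L^2(\mu)$, because $\hat u_x$
depends only on the sites to the right of $x$. The variance of their sum has
$\mb E$-mean at most $C/\ell$. The middle terms add up to
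\begin{equation*}
\frac\varphi{\sqrt N}\sum_y\Big(u_y-\frac1\varphi\Big)\,
\frac1\ell\sum_{x=y-\ell}^{y-1}f(x/N)\,p_x(1-p_x)\;.
\end{equation*}
By \eqref{static}, the inner average may be replaced by $\chi f(y/N)$, with an
error whose variance has $\mb E$-mean at most $C/\ell+o(1)$. By stationarity,
these static bounds also control the time integrals. Let $\ell\to\infty$ and
recall that $\varphi\chi=1/D$.
\end{proof}

\begin{lemma}\label{qv}
For $g\in C_c(\bb R)$ and $t>0$, in $\bb P$-probability,
\begin{equation*}
\frac1{R_N}\sum_zg(z/N)\,r_z\int_0^t|k_z|\,ds\;\longrightarrow\;
\frac{2t}\varphi\int g\,dW\;.
\end{equation*}
\end{lemma}

\begin{proof}
We have $|k_z|=\eta_zh_{z+1}+\eta_{z+1}h_z$. By symmetry it is enough to
consider the first term. With $x=z+1$,
\begin{equation*}
\eta_zh_x-\frac1\varphi\;=\;-B_zh_x-B_xu^\ell_x-\tau_x(A_xu^\ell_x-B_x)
+\Big(u^\ell_x-\frac1\varphi\Big)\;.
\end{equation*}
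The first two terms have $L^1(\mu)$ norms at most $C/\tau_z$ and $C/\tau_x$.
For the third one, use \eqref{long}, Lemma \ref{ohm} and
\begin{equation*}
\tau_x\bar L_{x,y}\;=\;\prod_{x<v\le y}\Big(1-\frac1{\tau_v}\Big)
+h_x\bar K_{x+1,y}\;.
\end{equation*}
They show that it is a flow of cost at most $\tau_x\kappa^{(\ell)}$, where
$\kappa^{(\ell)}$ is an almost surely finite function of
$\tau_{x+1},\tau_{x+2},\dots$ If $r_z\le MR_N$, then $\tau_x/\theta_N\le M/N$.
In this case Lemma \ref{cost} bounds
$\bb E|\int_0^t(\eta_zh_x-1/\varphi)\,ds|$ by a constant times
\begin{equation*}
\frac1{\tau_z}+\frac1{\tau_{z+1}}+1\wedge\Big\{
\sqrt{M\kappa^{(\ell)}/N}+\mu\big(|u^\ell_x-1/\varphi|\big)\Big\}\;.
\end{equation*}
The last term does not depend on $\tau_z$, $\tau_{z+1}$. Its mean vanishes if
$\ell$ increases slowly enough with $N$. Lemma \ref{env} and the tightness of
$\max_zr_z/R_N$ over the support of $g(\cdot/N)$ conclude the proof.
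\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $G\in\mc D_W$ correspond to $g$. Fix a nonzero $g_0\ge0$ in
$C_c^\infty(\bb R)$, and choose $c_N\to0$ so that $g^N=g-c_Ng_0$ satisfies
$\int g^NdW^N=0$. Let $G^N(x)=\int_{(-\infty,x)}g^NdW^N$. These functions are
uniformly bounded and have a common compact support. They converge to $G$,
uniformly along sequences tending to a point which is not an atom of $W$.
Hence $\mc Y^N_t(G^N)-\mc Y^N_t(G)$ vanishes in $L^2(\bb P)$. By Dynkin's
formula,
\begin{equation}\label{dynkin}
\mc Y^N_t(G^N)-\mc Y^N_0(G^N)\;=\;\sqrt N\int_0^t\sum_zg^N(z/N)\,k_z\,ds
+M^N_t(G)\;.
\end{equation}

By Proposition \ref{grad} and the second part of Lemma \ref{cost}, $k_z$ may be
replaced by $u_{z+1}-u_z$. The variance of the error is at most
$CtN\,o(R_N)/\theta_N=o(1)$. Sum by parts, center $u_x$, and apply
\eqref{static} and Lemma \ref{bg}. The drift in \eqref{dynkin} becomes
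$D\int_0^t\mc Y^N_s(\mf L_WG)\,ds+o(1)$.

The martingale $M^N(G)$ has jumps of size $O(N^{-1/2})$. Its predictable
quadratic variation is $R_N^{-1}\sum_zg^N(z/N)^2r_z\int_0^t|k_z|\,ds$. By Lemma
\ref{qv} and \eqref{D}, it converges to $2\chi Dt\,\<G,-\mf L_WG\>$. By the
martingale central limit theorem, $M^N$ converges to a Wiener process $M$ with
this variance. The limit is independent of that of $\mc Y^N_0$, which is a
white noise of variance $\chi$ by Lindeberg's theorem.

By \eqref{dynkin} and Lemma \ref{cost}, $t\mapsto\mc Y^N_t(G)$ is
asymptotically equicontinuous in $L^2(\bb P)$. Also
$\bb E[\mc Y^N_t(F)^2]\to\chi\<F,F\>$. Every limit point of the
finite-dimensional distributions therefore extends to a field $\mc Y_t(F)$,
$F\in L^2(\bb R)$, which is linear in $F$ and continuous in mean square. It
satisfies
\begin{equation*}
\mc Y_t(G)\;=\;\mc Y_0(G)+D\int_0^t\mc Y_s(\mf L_WG)\,ds+M_t(G)\;.
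\end{equation*}
By Lemma \ref{sa}, this identity extends to the domain of the closure of
$\mf L_W$. As in \cite{hs}, apply it to $P_{D(t-s)}G$ on the intervals of a
partition of $[0,t]$, and let the mesh tend to $0$. We get
\begin{equation*}
\mc Y_t(G)\;=\;\mc Y_0(P_{Dt}G)+\int_0^tdM_s\big(P_{D(t-s)}G\big)\;.
\end{equation*}
This field is Gaussian and has the stated covariance.
\end{proof}

\subsection{The tagged particle}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $0\le g\le1$ be smooth with compact support in $(n,\infty)$, and let
$g^N=g/\int g\,dW^N$. Define
\begin{equation*}
G^N_+(x)\;=\;\mb 1\{x\ge0\}-\int_{(-\infty,x)}g^N\,dW^N\;.
\end{equation*}
This function converges to a compactly supported function $G_+$ such that
$\mb 1_{[0,n]}\le G_+\le\mb 1_{[0,\infty)}$. By conservation of mass,
\begin{equation*}
\mc Y^N_t(G^N_+)-\mc Y^N_0(G^N_+)\;=\;\frac{\mc J_t(-1)}{\sqrt N}
-\frac1{\sqrt N\,R_N}\sum_zg^N(z/N)\,r_z\,\mc J_t(z)\;.
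\end{equation*}
Write the last term as a drift plus a martingale, as in \eqref{dynkin}. By
Lemma \ref{cost}, its second moment is at most
$Ct\int(g^N)^2dW^N\le Ct/\int g\,dW^N$. Since $W((n,\infty))=\infty$, we can
choose $g$ with $\int g\,dW\ge n$.

Thus $\mc J_t(-1)/\sqrt N$ is approximated in $L^2(\bb P)$, uniformly for large
$N$, by $\mc Y^N_t(G_+)-\mc Y^N_0(G_+)$. In the same way it is approximated by
$\mc Y^N_0(G_-)-\mc Y^N_t(G_-)$, where $G_-$ is built on the negative half
line. By Theorem \ref{t2}, it converges to a centered Gaussian process with
stationary increments. The variance is finite and equals
\begin{equation}\label{var}
\lim_{n\to\infty}2\chi\,\<G_+,(1-P_{Dt})G_+\>
\;=\;\lim_{n\to\infty}2\chi\,\<G_-,P_{Dt}G_+\>\;.
\end{equation}
By attractiveness and Harris' inequality, $\mc Y^N_0(F)$ and $\mc Y^N_t(G)$ are
nonnegatively correlated for $F,G\ge0$. Hence $P_t$ preserves positivity, and
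the second limit in \eqref{var} is $v_W(t)$.

By stationarity, for each $a>0$ the number of particles in $[0,a\sqrt N]$ at
time $t$ is $a\varrho\sqrt N+o(\sqrt N)$ in probability. The same holds on the
left of the origin. In view of \eqref{tag},
$(\varrho X^N_t-\mc J_t(-1))/\sqrt N$ vanishes in probability.

It remains to show that $v_W>0$. By the first expression in \eqref{var} and the
spectral theorem, $v_W$ is nondecreasing and concave. If it vanishes at some
$t>0$, it vanishes identically. Then $P_t$ commutes with multiplication by
$\mb 1_{(0,\infty)}$, so that $\mb 1_{(0,\infty)}G$ belongs to the domain of the
closure of $\mf L_W$ for all $G\in\mc D_W$. Since
$\<G,-\mf L_WG\>=\int g^2dW$, every function in this domain has a derivative
which is absolutely continuous with respect to $W$. As $W(\{0\})=0$, this is a
contradiction when $G(0)\ne0$.
\end{proof}

\end{document}
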